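\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\P{\mathbb P}\def\A{\mathbb A}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Griff}{Griff}

\title[Vanishing of $p$-primary unramified cohomology]{Vanishing of $p$-primary degree $3$ unramified cohomology over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$, and let $X$ be a product of $d$ curves over $k$, of arbitrary genera, all but at most one of which are ordinary. We prove that the cycle map
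\[CH^{d-1}(X)_{\Z_p}\longrightarrow H^{2d-2}(X,\Z_p(d-1))\]
is surjective, and that $H^3_{\nr}(k(X)/k,\Q_p/\Z_p(2))=0$ if $d=3$. For every ordinary abelian variety over $k$, we show that the $p$-adic Abel--Jacobi maps for $1$-cycles and for codimension-$2$ cycles are surjective. The results are unconditional and include $p=2$. They rest on an integral $p$-adic monodromy theorem for curves on a product surface.
\end{abstract}

\maketitle

\section{Introduction}

Colliot-Th\'el\`ene and Kahn \cite[Question 5.4]{CTK} asked whether degree-$3$ unramified cohomology can be non-zero for a smooth projective threefold over a finite field $k$ of characteristic $p$. Scavia and Suzuki \cite[Theorem 1.1]{SS} recently treated the cube of the Fermat cubic $E$. They proved that $H^3_{\nr}(k(E^3)/k,\Q_\ell/\Z_\ell(2))=0$ and that $CH^2(E^3)_{\Z_\ell}\to H^4(E^3,\Z_\ell(2))$ is onto for $\ell\neq p$, with $\ell>3$ if $E$ is ordinary. Their proof uses a correspondence with a modular threefold which is particular to this curve. We work at the prime they exclude, namely $p$, and there we obtain the same conclusions for a much larger class of varieties.

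\subsection{Products of curves}

\begin{thm}\label{main-curves}
Let $k$ be a finite field of characteristic $p$, and let $X=C_1\times\dots\times C_d$ be a product of smooth projective geometrically connected curves over $k$, at most one of which is not ordinary. Then the cycle map
\[CH^{d-1}(X)_{\Z_p}\longrightarrow H^{2d-2}(X,\Z_p(d-1))\]
is surjective. If $d=3$, then
\[H^3_{\nr}(k(X)/k,\Q_p/\Z_p(2))=0\quad\text{and}\quad H^3_{\nr}(\ov k(X)/\ov k,\Q_p/\Z_p(2))=0.\]
\end{thm}

Let us place this among earlier results.
\begin{enumerate}
\item The general theorems on $1$-cycles due to Schoen \cite{Sc98,Sc99} and to Scavia--Suzuki \cite[Theorem 1.2]{SS} assume the Tate conjecture. Tian and Xu \cite{TX} have an unconditional theorem for separably rationally connected fibrations over curves. All of these concern primes $\ell\ne p$.
\item For the cube of one ordinary elliptic curve, intersections of divisors are enough at $p$. In general they are not. For three ordinary elliptic curves which are pairwise non-isogenous over $\ov k$, the cycles that we construct generate a subgroup $(\Q_p/\Z_p)^3$ of the Griffiths group (Corollary \ref{griffiths}).
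\item One would like to drop the ordinarity hypothesis altogether, and we do not achieve this. The slopes strictly between $0$ and $1$ of two or three factors contribute classes that our method does not reach. In particular we do not treat the supersingular Fermat cubic at $p$.
\end{enumerate}

\subsection{Ordinary abelian varieties}

\begin{thm}\label{main-abelian}
Let $A$ be an ordinary abelian variety of dimension $g\geq2$ over a finite field $k$ of characteristic $p$.
\begin{enumerate}
\item For $r=2$ and $r=g-1$, the Abel--Jacobi map
\[CH^r(A)\{p\}\longrightarrow H^1(k,H^{2r-1}(A_{\ov k},\Z_p(r)))\]
is surjective.
\item If $p\geq g$, or if $A$ is a product of Jacobians, the cycle map $CH^{g-1}(A)_{\Z_p}\to H^{2g-2}(A,\Z_p(g-1))$ is surjective. If in addition $g=3$, then $H^3_{\nr}(k(A)/k,\Q_p/\Z_p(2))=0$.
\end{enumerate}
\end{thm}

No assumption is made on the degree of a polarization. In particular, the vanishing holds for every ordinary abelian threefold in odd characteristic.

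\subsection{Triple cup products and $p$-adic monodromy}
For a smooth projective geometrically connected curve $C$, set $M(C)=H^1(C_{\ov k},\Z_p)$ and $N(C)=H^1(C_{\ov k},\Z_p(1))$. Both theorems follow from the next one, in which the curve need not be ordinary.

\begin{thm}\label{main-triple}
Let $C_0$ be a smooth projective geometrically connected curve over a finite field $k$, and let $\Lambda=M(C_0)\otimes N(C_0)\otimes N(C_0)$. After a finite extension of $k$ the following holds, where $F$ is the Frobenius of $k$. Every element of $H^1(k,\Lambda)=\Lambda/(F-1)\Lambda$ is represented by $(F-1)\xi/n$, for a power $n$ of $p$ and an element $\xi\in\Lambda$ whose image in $H^3((C_0^3)_{\ov k},\Z/n(2))$ comes from
\[\Ker[H^3(C_0^3,\Z/n(2))\longrightarrow H^3(k(C_0^3),\Z/n(2))].\]
\end{thm}

The idea is as follows. We write $\xi$ as the product of a Brauer class on $C_0\times C_0$ and a torsion line bundle on the third factor. The product vanishes generically if the Brauer class is the norm of a class on a surface $C\times C$ which is split by a specific abelian cover $(\wt C\times\wt C)/G$. Here $C$ is a curve in $C_0\times C_0$. Tate's theorem applies to this cover, so it remains to find a curve $C$ with a suitable Frobenius action on $M(\wt C)$.

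The strategy of finding cycles in special members of a family, by monodromy and Chebotarev's theorem, is Schoen's \cite{Sc95,Sc98,Sc99}. It was refined in \cite[\S3]{SS}. At $p$ there is no Picard--Lefschetz formula, since a node need not create any local monodromy on $H^1(-,\Z_p)$. Our substitute is Theorem \ref{monodromy}. We use degenerations to control $p$-ranks and $p$-adic monodromy, as is done for other families in \cite{Il,AP}. We also use a semisimplicity theorem of D'Addezio \cite{DA}.

\subsection{Organization of the paper}
Section \ref{s2} collects facts on $p$-adic cycle maps. In Section \ref{s3} we choose a linear system on $C_0\times C_0$ and prove a Lefschetz theorem for it. Section \ref{s4} studies its monodromy. Theorem \ref{main-triple} is proved in Section \ref{s5}, and Theorems \ref{main-curves} and \ref{main-abelian} in Section \ref{s6}. Section \ref{s7} gives two consequences for products of elliptic curves.

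\subsection*{Notation}
We write $F$ for the arithmetic Frobenius of $k$, and $\ov X=X_{\ov k}$. For $n=p^a$ we let $\Z/n(r)=W_a\Omega^r_{\log}[-r]$ on the \'etale site. Cohomology with coefficients $\Z_p(r)$ and $\Q_p/\Z_p(r)$ is defined by passing to limits. The group $H^3_{\nr}(k(X)/k,\Q_p/\Z_p(2))$ consists of the global sections of the Zariski sheaf associated with $H^3(-,\Q_p/\Z_p(2))$.

The lattices $M(C)$ and $N(C)$ are dual under cup product. The second is the Tate module $T_p$ of the group of $\ov k$-points of the Jacobian, and $N(C)/p$ is the space of regular $1$-forms fixed by the Cartier operator.

\section{The $p$-adic Abel--Jacobi map}\label{s2}

Let $X$ be smooth and projective over $k$. We use the following known results.

\smallskip
(A) The groups $H^i(X,\Z/n(r))$ are finite \cite{Mi}. They have cup products, Gysin maps and cycle classes with the usual compatibilities, so correspondences act on them \cite{Gr}. There is an exact sequence
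\begin{equation}\label{hs}
0\to H^1(k,H^{2r-1}(\ov X,\Z_p(r)))\to H^{2r}(X,\Z_p(r))\to H^{2r}(\ov X,\Z_p(r))^F\to0.
\end{equation}
The Abel--Jacobi map is the restriction of the cycle map to cycles with trivial class on the right. Corestriction on $H^1$ is surjective for extensions of finite fields, and is compatible with norms of cycles. So, as in \cite[Lemma 2.2]{SS}, we may extend $k$ when proving that the Abel--Jacobi map is surjective.

\smallskip
(B) If $X$ is an abelian variety or a surface dominated by a product of curves, then $\Pic(X)_{\Z_p}=H^2(X,\Z_p(1))$ \cite{Ta,Mi}.

\smallskip
(C) Let $X$ be a product of three curves, an abelian threefold, or a product of elliptic curves. Then $X$ lies in the class $B_{\mathrm{Tate}}(k)$ of \cite[\S3.4]{CTK}. Hence $H^3_{\nr}(k(X)/k,\Q_p/\Z_p(2))$ is the torsion subgroup of the cokernel of $CH^2(X)_{\Z_p}\to H^4(X,\Z_p(2))$; see \cite[Th\'eor\`eme 1.1 and \S5]{Ka}. Kahn uses the motivic cycle map. It has the same image as that of (A), because modulo $p^a$ both images are the image of $H^2_{\mathrm{Zar}}(X,W_a\Omega^2_{\log})$.

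\smallskip
(D) Curves and ordinary varieties are Hodge--Witt, and so is the product of an ordinary variety and a Hodge--Witt variety \cite[III]{Ek}. If $X$ is Hodge--Witt with torsion-free crystalline cohomology, then
\[H^i(\ov X,\Z_p(r))=H^i_{\mathrm{cris}}(\ov X/W)^{\varphi=p^r}\]
is a free $\Z_p$-module of finite rank \cite[IV, \S\S3--4]{IR}. This applies to the varieties of Theorems \ref{main-curves} and \ref{main-abelian}.

\begin{lem}\label{bockstein}
Let $X'$ be as in \textup{(D)}, and let $\zeta\in H^3(X,\Z/n(2))$ vanish at the generic point of $X$. Suppose that a correspondence sends $\zeta$ to a class $\zeta'\in H^{2r-1}(X',\Z/n(r))$ which over $\ov k$ is the reduction of $\xi\in H^{2r-1}(\ov{X'},\Z_p(r))$. Then the class of $(F-1)\xi/n$ is the Abel--Jacobi image of an element of $CH^r(X')[n]$.
\end{lem}

\begin{proof}
By the Gersten resolutions \cite{GS2}, the class $\zeta$ comes from $H^1_{\mathrm{Zar}}(X,\mc K_2/n)$; see also \cite[\S2]{Ka}. Its Bockstein in $H^4(X,\Z_p(2))$ is therefore the class of an element of $H^2_{\mathrm{Zar}}(X,\mc K_2)[n]=CH^2(X)[n]$. Thus the Bockstein of $\zeta'$ is the class of an $n$-torsion cycle. Cohomology over $k$ is computed by the fiber of $F-1$, so this Bockstein is $\pm(F-1)\xi/n$ in the left term of \eqref{hs}.
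\end{proof}

\section{Vanishing cocycles on a product of curves}\label{s3}

In Sections \ref{s3}--\ref{s5} we fix $C_0$, of genus $g_0$, and write $M_0=M(C_0)$ and $N_0=N(C_0)$. We assume $N_0\ne0$, as otherwise Theorem \ref{main-triple} is empty. For a power $n$ of $p$, put
\[G=N_0/n,\qquad R=\Z_p[G].\]
The ring $R$ is local. Let $I$ be its augmentation ideal, so that $I/I^2=G$. Choose $\chi\in H^1(C_0,G)$ whose geometric class is the identity of $M_0\otimes G=\End(G)$. The corresponding torsor $\wt C_0\to C_0$ is geometrically connected. Set
\[Y=C_0\times C_0,\qquad \wt Y=C_0\times\wt C_0.\]
A tilde denotes pullback along $\wt Y\to Y$. This cover splits over the \emph{horizontal} curves $C_0\times\{c\}$. Until \S\ref{ss-statement} we work over $\ov k$.

\subsection{Families of curves}
The \emph{defect} of a reduced connected projective curve $C$ is $\dim H^1(C,\mc O)-\dim H^1(C,\F_p)$. For a nodal curve it is the sum of the defects of the normalized components.

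Consider a flat family of such curves over a smooth irreducible base $B$, mapping to $Y$, with all $\wt C$ connected. Let $\mc M$ be the sheaf with stalks $H^1(\wt C,\Z_p)$. The sheaf $\mc M/p$ consists of the Frobenius invariants of the vector bundle with fibers $H^1(\wt C,\mc O)$. Moreover $\chi(\wt C,\F_p)=|G|\chi(C,\F_p)$, since $G$ is a $p$-group. So the defect of $C$ is minimal on an open subset of $B$, and $\mc M$ is lisse there for every $n$.

An element of any stalk of $\mc M$ determines, by cospecialization, a monodromy orbit in the generic stalk. We will often use the following principle.
\begin{itemize}
\item[($*$)] If $T\to B$ is connected of finite type and $x\in H^0(T,\mc M)$, the orbit determined by $x_t$ does not depend on $t\in T$.
\end{itemize}
Indeed, the \'etale space of $\mc M/p^a$ is smooth, so its connected components are irreducible. They correspond to the orbits in the generic stalk. Now let $a\to\infty$ and use compactness.

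A node of $\wt C$ is \emph{oriented} if its branches are ordered. Gluing the trivial $\Z_p$-torsor across an oriented node with a shift by $1$ defines a \emph{vanishing cocycle} $\delta\in H^1(\wt C,\Z_p)$. A family of oriented nodes gives a section of $\mc M$. If a component $Z$ of $\wt C$ meets the rest of $\wt C$ only in nodes, oriented with $Z$ first, then their vanishing cocycles have sum zero.

\subsection{Choice of a linear system}
Fix a line bundle $H_0$ on $C_0$ of degree $b_0\geq2g_0+1$ prime to $p$, and let $H=H_0\boxtimes H_0$. Both $mH$ and $K_Y+mH$ are $m$-jet ample. Let $S\to Y$ be a blow-up of distinct points and $L=mH-\sum r_ie_i$, with $r_i\geq1$ and $m$ large compared with $\sum r_i$. Then $L$ is very ample, it separates jets of any bounded total order away from the $e_i$, and $H^1(S,L^{-1})=0$. We take $m$ large enough for this to apply to every linear system below. Since the direct image of $\mc O_{\wt S}$ is an iterated extension of $\mc O_S$, we also have
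\begin{equation}\label{h1}
H^1(\wt S,L^{-1})=0.
\end{equation}

We do not know that a general member of $|L|$ is ordinary. The next lemma takes the place of this. Fix $\mu=13$.

\begin{lem}\label{nojump}
There are a positive multiple $m_0$ of $p$ and a pencil in $|m_0H|$, with distinct base points $y_1,\dots,y_\nu$, having the following property. Let $d_j(m)$ be the defect of a general member of $|mH-\mu(e_1+\dots+e_j)|$ on the blow-up of $y_1,\dots,y_j$. Then for infinitely many $m$ prime to $p$ there is $j<\nu$ with $d_{j+1}(m)\le d_j(m)$.
\end{lem}

\begin{proof}
Unions of fibers of the two projections show that $d_0(m)\le2mb_0g_0$. So we can choose $m_0$ with $\mu d_0(m_0)<\nu=2m_0^2b_0^2$. Take a general pencil. The union of $\mu$ general members of it and a general member of $|(m-\mu m_0)H|$ has nodal strict transform. Hence
\[d_\nu(m)\le \mu d_0(m_0)+d_0(m-\mu m_0).\]
Since $d_0\geq0$, there are infinitely many $m\equiv1\pmod{\mu m_0}$ with $d_0(m-\mu m_0)\le d_0(m)$. For these, $d_\nu(m)-d_0(m)<\nu$.
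\end{proof}

\subsection{A Lefschetz theorem}
Let $(S,L)$ be any pair as above. Let $C$ be the geometric generic member of $|L|$, and let $M=M(\wt C)$. The traces along the two projections give
\[\beta=(\beta',\beta'')\colon M\longrightarrow M_0\oplus M(\wt C_0).\]
This map is adjoint to pullback of $\mu_{p^a}$-torsors, and the degree of a class in $H^2(-,\mu_{p^a})$ is constant in a family of curves. So on a class cospecialized from a nodal curve, $\beta$ is the sum of the traces of the restrictions to the normalized components. Contracted components contribute zero.

\begin{prop}\label{lefschetz}
The projections $C\to C_0$ are separable, the pullback $M_0\oplus M(\wt C_0)\to M$ is injective modulo $p$, and $\beta$ is surjective. The kernel of $\beta$ is spanned by the conjugates of the vanishing cocycles of a general pencil.
\end{prop}

\begin{proof}
The assertion on the pullback follows from \eqref{h1}. Suppose that a regular $1$-form on $\wt S$ restricts to zero on a smooth member $\wt C$. The conormal bundle is negative, so the form vanishes in $\Omega^1_{\wt S}|_{\wt C}$. It is a sum of forms from the two factors, and $\wt C$ dominates both. Hence it is zero. This gives the separability. Applied to logarithmic forms, it gives the surjectivity of $\beta$ by duality.

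A general pencil is a Lefschetz pencil \cite[XVII]{SGA7}, with nodes off the curves $e_i$. Pull it back to $\wt S$, and let $\pi\colon\mc X\to\P^1$ be the total space. Let $\Delta\subset\Ker\beta$ be the span of the conjugates of its vanishing cocycles. By Nakayama's lemma it is enough to show that $\dim M/(\Delta+pM)$ is at most the rank of the target of $\beta$. That rank is the stable rank of the Cartier operator on $H^0(\wt S,\Omega^1)$.

Let $\mc E=R^1\pi_*\mc O$. By \eqref{h1} there is an exact sequence
\[0\to H^1(\wt S,\mc O)\otimes\mc O\to\mc E\to H^2(\wt S,L^{-1})\otimes\mc O(-1),\]
so $H^0(\mc E(-2))=0$. Thus $H^1(\mc X,\pi^*\Omega^1_{\P^1})=H^1(\P^1,\Omega^1)$. This group injects into $H^1(\mc X,\Omega^1)$, because $\pi$ has a section. It follows that
\begin{equation}\label{forms}
H^0(\mc X,\Omega^1_{\mc X/\P^1})=H^0(\wt S,\Omega^1).
\end{equation}

Let $\mc Q$ be the quotient of $\mc E$ by the subbundle generically spanned by the image of $\Delta$. Frobenius acts on $\mc Q$, with generic stable rank $\dim M/(\Delta+pM)$. A section of $\mc Q^\vee\subset\pi_*\omega_{\mc X/\P^1}$ is orthogonal to the vanishing cocycle of each node. This means that its residue at each node is zero, so it is a section of $\Omega^1_{\mc X/\P^1}$. By \eqref{forms}, $H^0(\mc Q^\vee)\subset H^0(\wt S,\Omega^1)$. By the first paragraph, $H^0(\mc Q^\vee(-1))=0$.

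Therefore $\mc Q=\mc Q^+\oplus\mc O^c$, where $\mc Q^+$ is a sum of line bundles of positive degree. For reasons of degree, Frobenius preserves $\mc Q^+$ and is nilpotent on it. On $\mc Q/\mc Q^+$ it has a constant matrix. Restricting to a smooth fiber, we see that this matrix is dual to the Cartier operator on the subspace $H^0(\mc Q^\vee)$ of $H^0(\wt S,\Omega^1)$. The required bound follows.
\end{proof}

\section{The $p$-adic monodromy group}\label{s4}

\subsection{Statement}\label{ss-statement}
Take $m$ and $j$ as in Lemma \ref{nojump}. Let $S$ be the blow-up of $y_1,\dots,y_j$, let $L=mH-\mu(e_1+\dots+e_j)$, and let $y=y_{j+1}$. Let $U\subset|L|$ be the open set of smooth members of minimal defect. Extend $k$ so that all this is defined over $k$ and $U(k)\neq\emptyset$. None of these choices depends on $n$.

The group $\Pi=\pi_1(U)$ acts on $M=M(\wt C)$, semilinearly over $R$. Let $\Gamma$ be the image of $\pi_1(U_{\ov k})$ in $\operatorname{Aut}_R(M)$. We identify
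\[N=N(\wt C)=\Hom_{\Z_p}(M,\Z_p)=\Hom_R(M,R),\]
so that $G\subset R$ acts on $N$ by the inverse of its geometric action. Put $\Delta=\Ker\beta$ and $M^\circ=\Ker\beta''$. Let $N^\circ\subset N$ be the annihilator of $M(\wt C_0)$, and let $\alpha\colon N^\circ\to N_0$ be the norm along the first projection. By Proposition \ref{lefschetz}, both $\beta'\colon M^\circ\to M_0$ and $\alpha$ are surjective.

A subscript $1$ on these modules refers to the case $n=1$. The norm gives
\begin{equation}\label{coinv}
N^\circ/IN^\circ=N_1^\circ.
\end{equation}
Indeed, the cone of $R\Gamma(\wt C_0,\Q_p/\Z_p)\to R\Gamma(\wt C,\Q_p/\Z_p)$, taken over algebraically closed fields, has one non-zero cohomology group, the dual of $N^\circ$. By Hochschild--Serre its $G$-invariants are the dual of $N_1^\circ$.

For $d\in M$ and $\psi\in N$ with $\psi(d)=0$, let $\tau(d,\psi)$ be the transvection $x\mapsto x+\psi(x)d$. The \emph{rank} of a pairing of $R$-modules will mean the rank of its reduction to $\F_p$.

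\begin{thm}\label{monodromy}
If $m$ is large enough, then for every $n$ there is a $\Pi$-stable $R$-submodule $V\subset\Ker\alpha$, mapping onto $V_1$, with the following properties.
\begin{enumerate}
\item If $\psi\in V$ satisfies $\psi(\Delta)=R$, then $\tau(d,\psi)\in\Gamma$ for all $d\in\Delta\cap\Ker\psi$.
\item Let $h$ be the rank of $\Delta\times V\to R$, and let $w$ be the minimal number of generators of $N_1^\circ/V_1$. Then $h>(3g_0+1)w$.
\item We have $V_\Q=(\Ker\alpha)_\Q$, and this module is dual to $\Delta_\Q$. The image of $\Gamma$ in $\operatorname{Aut}(\Delta_\Q)$ contains an open subgroup of $\SL_{R_\Q}(\Delta_\Q)$.
\end{enumerate}
\end{thm}

\subsection{A degeneration}
Blow up $S\times\A^2$ along $\{y\}\times\{t_1=0\}$. Then blow up the locus $t_2=0$ in the strict transform of $\{y\}\times\A^2$. Twist $L$ by $-\mu$ times the first exceptional divisor and by $-3$ times the second.

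Let $u_1,u_2$ be local parameters at $y$. Complete a basis of $H^0(L\otimes\mathfrak m_y^\mu)$ by sections $s_{ab}\equiv u_1^au_2^b\pmod{\mathfrak m_y^{\mu+1}}$, for $a+b<\mu$. Replacing $s_{ab}$ by
\[t_1^{\mu-a-b}\,t_2^{\max(3-a-b,0)}\,s_{ab}\]
gives sections of the twisted bundle. We obtain a family of curves mapping to $Y$, over the open subset $\mc P\subset|L|\times\A^2$ where the zero scheme is a reduced curve. Write $e$ for the exceptional curve over $y$. The members are as follows.
\begin{itemize}
\item For $t_1t_2\ne0$, they are members of $|L|$.
\item For $t_1=0\neq t_2$, they are unions of $C''\in|L-\mu e|$ and any plane curve of degree $\mu$ whose points at infinity are $C''\cap e$.
\item For $t_1\ne0=t_2$, they are unions of $C'\in|L-3e|$ and any plane cubic $E$ whose points at infinity are $C'\cap e$.
\item For $t_1=t_2=0$, they consist of $C''$, a plane curve of degree $\mu$ with a triple point at the blown-up origin, and a cubic $E$.
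\end{itemize}

Let $\mc U\subset\mc P$ be the open set of minimal defect. Birationally the family is the product of the one over $U$ with a torus, so the monodromy group of $\mc M$ on $\mc U$ is $\Gamma$. Since $d_{j+1}(m)\le d_j(m)$, the set $\mc U$ contains every nodal member with $t_1=0$ for which $C''$ is general and the other components are smooth and ordinary.

Let $\mc Z\subset\mc P\cap\{t_2=0\}$ be the open subset where $E$ is smooth, ordinary and transversal to the line at infinity. It is smooth and irreducible. It meets $\mc U$, as we see by taking the plane curve of degree $\mu$ to be a union of lines. On $\mc Z$ the curve $\wt E$ is $G\times E$, and restriction to it gives
\[\phi\colon M\longrightarrow R\otimes M(E)\simeq R.\]
The monodromy of $\mc Z\cap\mc U$ preserves $\phi$ up to $\Z_p^\times$. A class supported on $\wt E$ lies in $\Delta$, so $\phi(\Delta)=R$. Since $E$ is contracted in $Y$, we have $\phi\in\Ker\alpha$.

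We define $V$ to be the $R$-span of $\Pi\phi$, using the same path to the base point for all $n$. Then $V$ maps onto $V_1$. By Proposition \ref{lefschetz}, $\Delta$ maps onto $\Delta_1$. So $h$ does not depend on $n$.

Let $B$ be either the locus of reduced members of $|L|$ or $\mc Z$. A \emph{configuration} is a member of $B$ together with $i\le4$ distinct nodes, each lifted to an oriented node of $\wt C$. We require the nodes to lie off the curves $e_1,\dots,e_j$, off the double curves of the surface and off the plane of $E$. We also require the linear system to separate $2$-jets at these points simultaneously.

For fixed $i$, the configurations form an irreducible variety. Indeed, the lifted points move in a smooth family over a point or over the $t_1$-line, with geometrically irreducible generic fiber. The ordered tangent directions are arbitrary, and the remaining conditions are linear of constant rank, or open.

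\begin{lem}\label{short}
Let $\mc R\subset M$ be a $\Z_p$-submodule stable under the monodromy of $B$. Suppose that for some configuration it contains $c_1\delta_1+\dots+c_i\delta_i$, where $c_1\in\Z_p^\times$ and $c_2,\dots,c_i\in\Z_p$. Then $\mc R$ contains the vanishing cocycles of all configurations.
\end{lem}

\begin{proof}
By ($*$), $\mc R$ contains this combination for every configuration. Take a member which contains a general horizontal curve $Z$, and which has $i-1$ general nodes away from $Z$. If $B=\mc Z$, take $t_1\ne0$. We can arrange that $Z$ meets the rest transversally in $mb_0$ points. Let $\delta_1$ run through the corresponding nodes on one component of $\wt Z$, and add. These cocycles have sum zero, so $mb_0(c_2\delta_2+\dots+c_i\delta_i)\in\mc R$. As $p\nmid mb_0$, we get $\delta_1\in\mc R$. Now apply ($*$) again.
\end{proof}

\subsection{Transvections}

\begin{prop}\label{onecovector}
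We have $\tau(d,\phi)\in\Gamma$ for all $d\in\Delta\cap\Ker\phi$.
\end{prop}

\begin{proof}
The set $\mc R=\{d\in\Ker\phi:\tau(d,\phi)\in\Gamma\}$ is a $\Z_p$-submodule, stable under the monodromy of $\mc Z$.

\emph{Step 1: one transvection.} Over $(t_1,t_2)=(0,1)$, consider a general member of the form
\[C''\cup E\cup l_1\cup\dots\cup l_{\mu-3},\]
where $E$ is a cubic and the $l_a$ are lines. It lies in $\mc U$. Move $l_1$ parallel to itself. Let $T$ be the curve parametrizing the positions for which the union stays nodal, together with an ordering $z_1,z_2,z_3$ of $l_1\cap E$. Some line of the pencil is simply tangent to $E$. So $T$ is connected, and $z_1\colon T\to E$ extends to a ramified double cover. Hence $\pi_1(T)\to\pi_1(E)$ is surjective.

Along $T$ the incidence graph and $C''$ with its marked points are constant, and the lines are simply connected. So $\pi_1(T)$ acts trivially on $\Ker\phi$. A class $x$ with $\phi(x)=1$ is obtained from a generator $\theta$ of $M(E)$ on one copy of $E$, by gluing it to the trivial torsor at the nodes. Transport around $\gamma\in\pi_1(T)$ shifts the gluing at $z_a$ by $c_a=\pm\theta(z_{a*}\gamma)$. Thus $\gamma$ acts as $\tau(c_1\delta_1+c_2\delta_2+c_3\delta_3,\phi)$, and we can make $c_1$ a unit.

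\emph{Step 2: passage to $\mc Z$.} Let $f_3+f_2+f_1+f_0$ be the equation of $E$, written in homogeneous parts. Keep $C''$ and the lines fixed, replace $E$ by $f_3+t_2f_2+t_2^2f_1+t_2^3f_0$, and let $t_2\to0$. This gives a connected curve in $\mc U$. In the limit, $E$ reappears in the second plane and leaves behind the three lines $f_3=0$. The nodes $z_a$ become their intersections with $l_1$. The line $\Z_p\phi$ and the three cocycles extend along this curve.

The limit is a configuration for $\mc Z$. Indeed, polynomials of degree at most $\mu-1=12$ vanishing to order $4$ at the origin separate $2$-jets at any three other points. By Lemma \ref{short}, $\mc R$ contains the vanishing cocycles of all configurations for $\mc Z$.

\emph{Step 3: generation.} We first show that $\mc R$ contains the cocycles of the nodes $\wt C'\cap\wt E$. Choose $C'$ to contain the strict transform $Z$ of the horizontal curve through $y$, with general residual curve. On each component of $\wt Z$, the cocycle of the node on $\wt E$ is minus a sum of cocycles of configurations. So it lies in $\mc R$. The pairs consisting of a point of $\mc Z$ and a point at infinity of $E$ form an irreducible variety, so ($*$) gives the other two nodes.

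These cocycles span the kernel of $\Ker\phi\to M(\wt C')$. This map commutes with $\beta$. The rational map $\mc Z\dashrightarrow|L-3e|$ has geometrically irreducible generic fiber, so the image of $\mc R$ is stable under the monodromy of $|L-3e|$. The singular members of a general pencil in $|L-3e|$ are transversal to $e$, so they extend to points of $\mc Z$. By Proposition \ref{lefschetz} for $|L-3e|$, the image of $\mc R$ contains $\Ker\beta\subset M(\wt C')$. Hence $\mc R\supset\Delta\cap\Ker\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monodromy}]
We begin with (2), for which we may take $n=1$. Put $b=(m-\mu m_0)b_0$. Consider members of $|L|$ consisting of $\mu$ fixed general curves from the pencil of Lemma \ref{nojump} and a grid of $b$ horizontal and $b$ vertical curves. Let $\delta_{aa'}$ be the cocycles of the $b^2$ crossings of the grid. Set
\[\mc R=\{x\in M_1:V_1(x)\subset p\Z_p\},\qquad K=\Big\{c\in\F_p^{b\times b}:\sum c_{aa'}\delta_{aa'}\in\mc R\Big\}.\]

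The monodromy on the points of a general divisor of $|(m-\mu m_0)H_0|$ is the full symmetric group. It is $2$-transitive by very ampleness, and a divisor with exactly one double point yields a transposition. By ($*$), $K$ is therefore stable under permutations of the rows and of the columns.

Suppose that some $c\in K$ has $c_{11}-c_{12}-c_{21}+c_{22}\ne0$. Antisymmetrizing in the first two rows and columns gives $\delta_{11}-\delta_{12}-\delta_{21}+\delta_{22}\in\mc R$. Lemma \ref{short} and Proposition \ref{lefschetz} then give $\Delta_1\subset\mc R$, contradicting $\phi(\Delta_1)=\Z_p$. So all such double differences vanish on $K$, and $\dim K\le2b-1$. It follows that
\[h\geq(b-1)^2=m^2b_0^2+O(m).\]
On the other hand, the rank of $N_1$ is at most the arithmetic genus of $mH$, which is also $m^2b_0^2+O(m)$. Hence $w\le\operatorname{rank}N_1-h=O(m)$, and (2) holds for large $m$. As $N_0\neq0$, we have $w\geq1$ and so $h\geq3$.

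For (1), write $\ov\psi\in\Hom_R(\Delta,\F_p)$ for the reduction of $\psi\in V$. Call $\psi$ \emph{good} if $\ov\psi\neq0$ and $\psi$ satisfies the conclusion of (1). The good elements are stable under $\Pi$, and they span $V$ by Proposition \ref{onecovector}. Suppose that $\theta,\eta$ are good with independent reductions, and let $c\in R$. Then $\theta+c\eta$ is good, since it equals $\theta\circ\tau(d,\eta)$ for any $d\in\Delta$ with $\eta(d)=0$ and $\theta(d)=c$.

Let $V'$ be the set of $v\in V$ such that $\theta+v$ is good whenever $\theta$ is good and $\ov\theta+\ov v\ne0$. It contains each multiple $v$ of a good element. This was just shown when that element and $\theta$ have independent reductions. Otherwise, pick a good $\eta$ with $\ov\eta\notin\F_p\ov\theta$ and pass through $\theta+\eta$ and $\theta+\eta+v$. The set $V'$ is also closed under sums $v+v'$. This is clear if $\ov\theta+\ov v\neq0$. Otherwise, pick a good $\eta$ with $\ov\eta\notin\F_p\ov\theta+\F_p\ov v'$, and add $\eta,v,v',-\eta$ to $\theta$ in turn. So $V'=V$, which proves (1).

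For (3), we use the following theorem \cite[Theorem 1.1.2]{DA}: if $f$ is an abelian scheme with constant slopes over a smooth variety over a finite field, then $R^1f_*\Q_p$ is semisimple. Applying it over a dense open subset of $U$, we find that $M_\Q$ is a semisimple $\Pi$-module.

Let $D$ be a $\Pi$-stable complement in $\Delta_\Q$ to the annihilator of $V$. It contains an $x$ with $\phi(x)=1$. If $d\in\Delta$ is annihilated by $V$, then $d=\tau(d,\phi)x-x\in D$, so $d=0$. Since $\Ker\alpha$ and $\Delta$ have the same rank, the first assertion follows.

Finally, choose $d_0\in\Delta$ with $\phi(d_0)=1$. By (1), $\Gamma$ contains $\tau(d,\phi)$ for all $d\in\Delta\cap\Ker\phi$. It also contains $\tau(d_0,\psi)$ for all $\psi\in V$ with $\psi(d_0)=0$, since those with $\ov\psi\ne0$ generate this additive group. The Lie algebras of these two opposite unipotent subgroups generate $\mathfrak{sl}_{R_\Q}(\Delta_\Q)$. As $\Gamma$ is a compact $p$-adic Lie group, (3) follows.
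\end{proof}

\section{Proof of Theorem \ref{main-triple}}\label{s5}

\subsection{Two lemmas of linear algebra}
Let $D\subset M$ and $V\subset N$ be submodules. Call $x\in M^a$ \emph{free} if evaluation $V\to R^a$ is surjective. Equivalently, the $x_i$ define independent maps $V\to\F_p$.

\begin{lem}\label{transitive}
Suppose that $D\times V\to R$ has rank greater than $3a$. Then every coset of $D^a$ in $M^a$ contains a free element. Any two free elements of a coset are related by a product of transvections $\tau(d,\psi)$ with $d\in D$, $\psi\in V$ and $\psi(D)=V(d)=R$. The same holds with the roles of $(M,D)$ and $(N,V)$ exchanged.
\end{lem}

\begin{proof}
Let $x,x'$ lie in the coset. Choose $d_0,\dots,d_a\in D$ which, as maps $V\to\F_p$, are independent modulo the span of the $x_i$ and $x_i'$. Then the tuple $x_i''=x_i+d_i$ is free. If $x$ is free, then so is $(x,x'',d_0)$. Choose $\psi_i\in V$ taking the value $1$ on $x_i,x_i'',d_0$ and the value $0$ on the other entries. The product of the $\tau(x_i''-x_i,\psi_i)$ sends $x$ to $x''$. The same argument applies to $x'$. The last assertion holds because $\tau(d,\psi)$ acts on $N$ by $y\mapsto y-y(d)\psi$.
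\end{proof}

The next lemma adapts an argument of Guralnick on commuting matrices \cite{Gu}.

\begin{lem}\label{stable}
Let $R'$ be a finite \'etale $\Q_p$-algebra, let $\Delta'$ be a finite $R'$-module, and let $\gamma$ be a semilinear automorphism of $\Delta'$ commuting with $u\in\End_{R'}(\Delta')$. There are elements $a\in\SL_{R'}(\Delta')$, arbitrarily close to $1$, with the following property. Every $\gamma'$ near $a\gamma$, with the same semilinearity, commutes with some $u'\in\End_{R'}(\Delta')$, and $u'\to u$ as $\gamma'\to a\gamma$.
\end{lem}

\begin{proof}
Over $\ov\Q_p$, the module $\Delta'$ is a sum of spaces $\Delta'_\sigma$ indexed by the characters of $R'$, and $\gamma$ permutes them. Choose one $\sigma$ in each orbit, and let $o$ be the length of the orbit. The commutant of $\gamma$ is the product of the commutants of the maps $\gamma^o|_{\Delta'_\sigma}$. Its dimension is minimal when these maps are cyclic.

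Every matrix commutes with an invertible cyclic matrix, as one sees by giving its Jordan blocks distinct eigenvalues. So, in the centralizer of $u$, the invertible $a$ for which $a\gamma$ has a commutant of minimal dimension form a non-empty Zariski open set. Choose a $\Q_p$-point of it near $1$. Multiply it by a scalar of $R'$ near $1$, so that its determinant becomes $1$. Near $a\gamma$ the commutants have constant dimension, and so they vary continuously.
\end{proof}

\subsection{Invariant tensors}
Keep the notation of Theorem \ref{monodromy}. The maps $\beta'$ and $\alpha$ give a $\Pi$-equivariant map
\[\kappa\colon\mc T=M^\circ\otimes_RN^\circ\otimes_RI\longrightarrow M_0\otimes N_0\otimes G=\Lambda/n.\]

\begin{prop}\label{tensor}
Let $z\in H^1(k,\Lambda)$. There are $n$ and $\xi\in\Lambda$ such that $(F-1)\xi/n$ represents $z$, and a closed point $s\in U$ of degree $\equiv1\pmod n$, such that $\xi\bmod n$ lies in $\kappa(\mc T^{\operatorname{Frob}_s})$.
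\end{prop}

\begin{proof}
Let $F_0\in\Pi$ be the Frobenius of a rational point of $U$.

\emph{Step 1: choice of $n$ and $\xi$.} Choose a surjection $P_1=\Z_p^w\to N_1^\circ/V_1$. Lift $F_0$ to an endomorphism $F_1$ of $P_1$. It is invertible because $w$ is minimal. We may shift its eigenvalues on the kernel by adding a large power of $p$ times a rational projector onto that kernel. On $M_0\otimes N_1^\circ\otimes N_0$, the eigenvalues of $F_0$ are Weil numbers of odd weight. So we can arrange that $F\otimes F_1\otimes F$, again denoted $F$, has no eigenvalue $1$ on $\Lambda'=M_0\otimes P_1\otimes N_0$.

The map $\alpha$ induces a surjection $\Lambda'\to\Lambda$. Lift $z$ to $z'\in\Lambda'$. As $\Lambda'/(F-1)\Lambda'$ is finite, we have $nz'=(F-1)\xi'$ for some power $n>1$ of $p$ and some $\xi'\in\Lambda'$. Let $\xi$ be the image of $\xi'$. We use this $n$ from now on.

\emph{Step 2: a stable submodule of $N^\circ$.} Let $P=R\otimes P_1$. By \eqref{coinv} and Nakayama's lemma, the chosen surjection lifts to a surjection $P\to N^\circ/V$. The map from $P$ to the fiber product of $P_1$ and $N^\circ/V$ over $N_1^\circ/V_1$ is onto. Hence there is a semilinear automorphism $F_P$ of $P$ compatible with both $F_1$ and $F_0$.

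By Lemma \ref{transitive}, there is a lift $\iota\colon P\to N^\circ$ for which $\Delta\to\Hom_R(P,R)$ is surjective. Then $F_0\iota F_P^{-1}$ is another such lift. By the same lemma and Theorem \ref{monodromy}(1), there is $\gamma_1\in\pi_1(U_{\ov k})F_0$ with $\gamma_1\iota=\iota F_P$.

\emph{Step 3: an invariant tensor.} Let $M^\sharp$ and $\Delta^\sharp$ be the annihilators of $\iota(P)$ in $M^\circ$ and in $\Delta$. They are stable under $\gamma_1$, and the sequence
\[0\to\Delta^\sharp\to M^\sharp\to M_0\to0\]
is exact. The pairing $\Delta^\sharp\times V\to R$ has rank at least $h-w>3g_0w$.

Let $q_1,\dots,q_a$ be a minimal set of generators of $P\otimes_RI$, so that $a\le g_0w$. Lift
\[\xi'\bmod n\in M_0\otimes_RP\otimes_RI=\Lambda'/n\]
to $x=\sum x_i\otimes q_i$, with $x_i\in M^\sharp$. By Lemma \ref{transitive}, we can take $(x_i)$ free. Since $\xi'\bmod n$ is invariant, we have
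\[(\gamma_1\otimes F_P\otimes F)x=\sum x_i'\otimes q_i\qquad\text{with }x_i'-x_i\in\Delta^\sharp.\]
This tensor, like $x$, induces a surjection $V\to P\otimes_RI$. As the $q_i$ are minimal generators, $(x_i')$ is free.

Lemma \ref{transitive} with $D=\Delta^\sharp$ now gives $\gamma_2\in\pi_1(U_{\ov k})$ which sends $x_i'$ to $x_i$ and fixes $\iota(P)$ pointwise. Thus $v=(1\otimes\iota\otimes1)x\in\mc T$ is fixed by $\gamma=\gamma_2\gamma_1$, and $\kappa(v)=\xi\bmod n$.

\emph{Step 4: passage to a closed point.} Let $R'=I_\Q$, a direct factor of $R_\Q$, and let $\Delta'=\Delta\otimes_RR'$. By Theorem \ref{monodromy}(3), we have $\mc T_\Q=\End_{R'}(\Delta')$, with $\Pi$ acting by conjugation. Choose a multiple $p^c$ of $n$ which kills the torsion of $\mc T$.

Apply Lemma \ref{stable} to $\gamma$ and the image of $v$. By Theorem \ref{monodromy}(3), the element $a$ can be taken to come from an element of $\pi_1(U_{\ov k})$ acting trivially on $\mc T/p^c$. By Chebotarev's theorem, we can approximate $a\gamma$ in $\Pi$ by a Frobenius element $\operatorname{Frob}_s$. For a close enough approximation, we have $\deg s\equiv1\pmod n$, the element $\operatorname{Frob}_s$ fixes $v$ modulo $p^c$, and it fixes the image in $\mc T_\Q$ of some $v_s\in v+p^c\mc T$. Then $\operatorname{Frob}_sv_s-v_s$ is a torsion element of $p^c\mc T$, so it is zero. Finally, $\kappa(v_s)=\kappa(v)$.
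\end{proof}

\subsection{From invariant tensors to generically trivial classes}

\begin{proof}[Proof of Theorem \ref{main-triple}]
Take $n,\xi,s$ and $v_s$ as above. Let $k'=k(s)$, and let $C/k'$ be the corresponding curve. Consider the maps
\[\wt C\times\wt C\xrightarrow{\ \rho\ }Q=(\wt C\times\wt C)/G\xrightarrow{\ \pi\ }C\times C\xrightarrow{\ f\ }(C_0\times C_0)_{k'}.\]
Here $G$ acts diagonally, and $f$ is the square of the first projection $C\to C_0$. The map $f$ is finite and separable. The map $\pi$ is a $G$-torsor with class $\chi_Q=\operatorname{pr}_1^*\chi-\operatorname{pr}_2^*\chi$, where $\chi$ is pulled back to $C$ by the second projection.

Let $\mc I$ be the kernel of the trace $\pi_*\Z_p\to\Z_p$. It has a quotient $\mc I\to I/I^2=G$. Over $\ov k$, each $i\in I$ defines a map $\pi_*\Z_p\to\mc I$. The rule $x\otimes y\otimes i\mapsto i\cdot\rho_*(x\boxtimes y)$ gives a Galois-equivariant map
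\[\mc T\longrightarrow H^2(\ov C\times\ov C,\mc I(1)).\]
Follow it by $\mc I\to G$ and by $f_*$. The result sends $x\otimes y\otimes i$ to $(\beta'(x)\boxtimes\alpha(y))\otimes i$, so it is induced by $\kappa$.

The image of $v_s$ is invariant, so it lifts to $\lambda\in H^2(C\times C,\mc I(1))$. Let $\ov\lambda\in H^2(C\times C,G(1))$ be its reduction. Put $G^\vee=\Hom(G,\Z/n)$, and let $\varepsilon\in H^1(C_0,G^\vee(1))=(G^\vee\otimes N_0)^F$ be the tautological class. Then
\[\zeta'=f_*\ov\lambda\boxtimes\varepsilon\in H^3((C_0^3)_{k'},\Z/n(2))\]
has geometric class $\xi\bmod n$. We claim that it vanishes at the generic point.

Let $K=k'(C\times C)$. By (B), the image of $\lambda$ in $H^2(Q,\Z_p(1))$ is algebraic. Hence its reduction modulo $n$ vanishes over $k'(Q)$. The sequence $0\to\mc I/n\to\pi_*\Z/n\to\Z/n\to0$ then shows that $\lambda\bmod n$, restricted to $K$, is the coboundary of some $(u)\in H^1(K,\Z/n(1))$. The pushout of this sequence along $\mc I/n\to G$ has class $\pm\chi_Q$. Therefore
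\[\ov\lambda|_K=\pm\chi_Q\cup(u).\]

Next, the class $\chi\boxtimes\varepsilon\in H^2(C_0\times C_0,\Z/n(1))$ is geometrically the reduction of the invariant class $\mathrm{id}\in M_0\otimes N_0$. Geometrically trivial classes lift to $\Z_p(1)$-coefficients, because $H^1(k,-)$ is right exact. So $\chi\boxtimes\varepsilon$ lifts, and by (B) it is the class of a line bundle. Thus $\chi_Q\cup\varepsilon$ vanishes over $K(C_0)$, and so does $\ov\lambda\cup\varepsilon$. At the generic point, $\zeta'$ is the corestriction of this last class. This proves the claim.

The corestriction of $\zeta'$ from $k'$ to $k$ is again generically trivial. Its geometric class is $[k':k]\xi\equiv\xi\pmod n$.
\end{proof}

\section{Proofs of Theorems \ref{main-curves} and \ref{main-abelian}}\label{s6}

Let $Z$ be smooth and projective, and let $C_0\subset Z$ be a smooth complete intersection curve of sufficiently large degrees. Such a curve exists after a finite extension of $k$. By Serre vanishing and duality, restriction to $C_0$ is injective on $H^1(Z,\mc O)$ and on $H^0(Z,\Omega^1)$. We call such a curve \emph{ample}.

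\begin{proof}[Proof of Theorem \ref{main-curves}]
We may assume $d\geq2$. Each $C_i$ has a zero-cycle of degree one. These define correspondences from the partial products to $X$. We use (D) and the K\"unneth formula.

Every K\"unneth component of $H^{2d-2}(\ov X,\Z_p(d-1))$ is the isomorphic image of a component of some $H^2(\ov C_i\times\ov C_j,\Z_p(1))$. By (B), the cycles surject onto the right term of \eqref{hs}.

The components of $H^{2d-3}(\ov X,\Z_p(d-1))$ are the modules $N(C_i)$ and the parts of slope $2$ in the tensor products of three groups $H^1_{\mathrm{cris}}$. The groups $H^1(k,N(C_i))$ are algebraic by (B). Among any three curves two are ordinary. So a total slope $2$ forces the three slopes to be $0,1,1$ in some order. The remaining summands therefore have the form
\[\Lambda_{ijl}=M(C_i)\otimes N(C_j)\otimes N(C_l).\]

Let $C_0$ be an ample curve in $C_i\times C_j\times C_l$. By duality, the traces $M_0\to M(C_i)$, $N_0\to N(C_j)$ and $N_0\to N(C_l)$ are surjective. We get a correspondence from $C_0^3$ to $X$ which maps $\Lambda$ onto $\Lambda_{ijl}$. By Theorem \ref{main-triple} and Lemma \ref{bockstein}, the group $H^1(k,\Lambda_{ijl})$ is algebraic after a finite extension of $k$. By (A) it is algebraic over $k$ itself. Hence the cycle map is surjective.

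If $d=3$, the vanishing over $k$ follows from (C). It holds over every finite extension of $k$. Unramified cohomology commutes with the limit over these extensions, so it holds over $\ov k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-abelian}]
(1) Let $C_0\subset A$ be ample. Then $H^1_{\mathrm{cris}}(\ov A)\to H^1_{\mathrm{cris}}(\ov C_0)$ is injective modulo $p$. The dual map is onto, and it kills the summand with slopes strictly between $0$ and $1$. So $M_0$ and $N_0$ surject onto the two corresponding lattices of $A$.

Pushforward along the sum map $C_0^3\to A$ is the exterior product on homology. By (D), it maps $\Lambda$ onto $H^{2g-3}(\ov A,\Z_p(g-1))$. For $r=2$, take instead an ample curve $C_0\subset A^\vee$. The product of the three pullbacks of the Poincar\'e divisor to $C_0^3\times A$ acts by cup product, and it maps $\Lambda$ onto $H^3(\ov A,\Z_p(2))$. In both cases we conclude by Theorem \ref{main-triple}, Lemma \ref{bockstein} and (A).

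(2) By (1), \eqref{hs} and (C), it is enough to show that the cycles span the $F$-invariants of
\[H^{2g-2}(\ov A,\Z_p(g-1))=\Hom(T_pA^\vee,T_pA).\]
If $A$ is the product of the Jacobians of curves $C_i$, this module is $\bigoplus M(C_i)\otimes N(C_j)$. Each summand is the isomorphic image of a summand of $H^2(\ov C_i\times\ov C_j,\Z_p(1))$, and (B) applies.

Now suppose that $p\geq g$. The $p$-divisible group of an ordinary abelian variety $A'$ over $k$ is the product of its \'etale and multiplicative parts. These are determined by $T_pA'$ and $T_pA'^\vee$, and they can be modified independently by isogenies. So there is an $A'$ isogenous to $A$, with $F$-equivariant identifications $T_pA'=T_pA'^\vee=T_pA^\vee$.

By (B), the identity $\theta\in\Hom(T_pA',T_pA'^\vee)=H^2(\ov{A'},\Z_p(1))$ is algebraic. Since $(g-1)!$ is a unit, so is $\theta^{g-1}/(g-1)!=\pm\mathrm{id}\in\Hom(T_pA'^\vee,T_pA')$. A homomorphism $f\colon A'\to A$ pushes the identity forward to $T_pf\circ T_pf^\vee$. Tate's theorem at $p$ \cite{WM} gives
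\[\Hom(A',A)_{\Z_p}=\Hom(T_pA',T_pA)^F\oplus\Hom(T_pA^\vee,T_pA'^\vee)^F.\]
Given an invariant $c\in\Hom(T_pA^\vee,T_pA)$, let $f$ tend to $(c,\mathrm{id})$. We find that $c$ is a limit of algebraic classes. The algebraic classes form a closed submodule, so $c$ is algebraic.
\end{proof}

\section{Consequences for products of elliptic curves}\label{s7}

Let $E_1,\dots,E_d$ be ordinary elliptic curves over $k=\F_q$, and let $X$ be their product. Let $\pi_i\in\Z_p^\times$ be the eigenvalue of $F$ on $N(E_i)$, and let $\eta_i$ be the quadratic character of $\Q(\pi_i)$. Fix $\ov\Q\subset\ov\Q_p$. For $\sigma\in\operatorname{Gal}(\ov\Q/\Q)$ we have
\begin{equation}\label{valuation}
v_p(\sigma\pi_i)=\tfrac12(1-\eta_i(\sigma))\,v_p(q).
\end{equation}
It follows that $\eta_i=\eta_j$ if and only if $\pi_i/\pi_j$ is a root of unity. This happens if and only if $E_i$ and $E_j$ are isogenous over $\ov k$.

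\begin{cor}
Let $p$ be odd. For every $d$, the cycle map $CH^2(X)_{\Z_p}\to H^4(X,\Z_p(2))$ is surjective, and $H^3_{\nr}(k(X)/k,\Q_p/\Z_p(2))=0$.
\end{cor}

\begin{proof}
We may assume $d\geq2$. By Theorem \ref{main-abelian}(1) and (C), it suffices to treat $H^4(\ov X,\Z_p(2))^F$. This is a sum of lines $M(E_i)\otimes M(E_j)\otimes N(E_a)\otimes N(E_b)$ with $\pi_i\pi_j=\pi_a\pi_b$. By \eqref{valuation} and the independence of characters, we may assume that $\eta_i=\eta_a$ and $\eta_j=\eta_b$. The roots of unity in $\Z_p$ have order dividing $p-1$. So over the extension of $k$ of degree $p-1$, the line is spanned by a product of two divisor classes. Now take the norm.
\end{proof}

The following is a $p$-primary counterpart of the computations in \cite[\S14]{Sc95} and \cite[\S7]{SS}.

\begin{cor}\label{griffiths}
If $d=3$ and the $E_i$ are pairwise non-isogenous over $\ov k$, then $\Griff^2(\ov X)\{p\}\simeq(\Q_p/\Z_p)^3$.
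\end{cor}

\begin{proof}
Let $e$ be the integral Chow projector onto $h^1(E_1)\otimes h^1(E_2)\otimes h^1(E_3)$. The other summands of the motive come from varieties of dimension at most $2$, so they do not contribute to the Griffiths group. Put $T=eH^3(\ov X,\Z_p(2))$, a lattice of rank $3$.

The $p$-adic Bloch map is injective in codimension $2$ and commutes with correspondences \cite[III]{GS1}. Apply Theorem \ref{main-abelian}(1) over all finite extensions of $k$. We find that this map identifies $eCH^2(\ov X)\{p\}$ with $T\otimes\Q_p/\Z_p$.

The eigenvalues of $F$ on $T$ are $\pi_j\pi_l/\pi_i$, for $\{i,j,l\}=\{1,2,3\}$. Three distinct odd quadratic characters are multiplicatively independent. So by \eqref{valuation}, no positive power of such an eigenvalue is an algebraic integer. Hence every correspondence from a curve $C$ induces the zero map $N(C)\to T$.

The algebraically trivial cycles come from $\ov k$-points of Jacobians. They therefore form a torsion group, and by the above $e$ kills its $p$-primary part. The corollary follows.
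\end{proof}

\end{document}
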